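\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Least Singular Value of Random Boolean Tensors]{The Least Singular Value of Random Boolean Tensor Powers of Arbitrary Degree}
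\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=\sum_{j\le d}\binom{n-1}{j}$, and let $M$ be the $D\times D$ matrix whose rows list the distinct coordinates of the $d$-th tensor powers of independent uniform points of $\{\pm1\}^n$. We show that, uniformly over all degrees $1\le d<n$,
\[
\P\bigl(\sqrt D\,\sigma_{\min}(M)>t\bigr)=\exp\Bigl(-\frac{D^2}{2^n}-t-\frac{t^2}{2}\Bigr)+o(1).
\]
Thus, unless a sample is repeated, the tensors are as far from linear dependence as Gaussian vectors. This answers two questions of Luh. The result comes from a general criterion: independent isotropic rows obey Edelman's law as soon as they are incoherent and their fourth moment operator has a spectral gap. No independence of coordinates, small ball estimate or concentration of quadratic forms is assumed. We give applications to simple tensors of arbitrary order and to rows with limited independence.
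\end{abstract}

\maketitle

\section{Introduction}

A large square matrix of independent signs is invertible with high probability, and the norm of its inverse behaves as in the Gaussian case. We ask whether this survives when each row is a tensor power of a sign vector. Such a row may have exponentially many entries, all built from $n$ random bits. We prove that it does survive, in every degree, and that the only obstruction is a repeated sample.

The tensors $x^{\otimes d}$ with $x\in\{\pm1\}^n$ span a space of dimension
\[
D=D(n,d)=\sum_{j=0}^d\binom{n-1}{j}.
\]
Let $x^{(1)},\dots,x^{(D)}$ be independent uniform points of $\{\pm1\}^n$, and let $M_{n,d}$ be the $D\times D$ sign matrix whose $i$-th row lists the values at $x^{(i)}$ of the $D$ distinct coordinate functions of $x^{\otimes d}$. We write $\sigma_1\le\sigma_2\le\cdots$ for singular values in increasing order. Repeating columns cannot decrease $\sigma_1$, so lower bounds for $\sigma_1(M_{n,d})$ also apply to the tensors themselves.

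Answering a question of Baldi and Vershynin \cite{BV}, Luh \cite{Luh} proved that $M_{n,d}$ is invertible with high probability for each fixed $d$. He then asked whether the tensors are well conditioned at the dimension threshold, and whether the threshold can be reached when $d$ grows with $n$ \cite[Section 1.4]{Luh}. Our first theorem answers both questions with one formula.

\begin{theorem}[All degrees]\label{thm:main}
As $n\to\infty$, uniformly in $1\le d\le n-1$ and $t\ge0$,
\begin{equation}\label{eq:main}
\P\bigl(\sqrt D\,\sigma_1(M_{n,d})>t\bigr)=\exp\Bigl(-\frac{D^2}{2^n}-t-\frac{t^2}{2}\Bigr)+o(1).
\end{equation}
\end{theorem}

Up to $o(1)$, the factor $\exp(-D^2/2^n)$ is the probability that no two samples agree up to sign. It passes from $1$ to $0$ at $d\approx0.11n$. Below that degree the tensors form a basis with high probability, and the condition number of $M_{n,d}$ is $D^{1+o(1)}$.

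The other factor is Edelman's law \cite{Edelman}. For a $D\times D$ matrix of independent standard real Gaussians, $(\sqrt D\sigma_1,\dots,\sqrt D\sigma_j)$ converges in law for each fixed $j$ to a vector with positive coordinates \cite{RR}, and $\P(\sqrt D\sigma_1>t)\to e^{-t-t^2/2}$. We say that a sequence of random $D\times D$ matrices \emph{has the Gaussian hard edge} if it has these same limit laws for every $j$. Once repetitions are excluded, we can go far beyond degree $0.11n$.

\begin{theorem}[Distinct samples]\label{thm:distinct}
Fix $\eps>0$, and condition on $x^{(i)}\ne\pm x^{(j)}$ for all $i\neq j$. If $1\le d\le(\frac12-\eps)n$, then $M_{n,d}$ has the Gaussian hard edge as $n\to\infty$. If $(\frac12+\eps)n\le d\le n-3$, the same limit laws hold with $\sqrt{2^{n-1}-D}$ in place of $\sqrt D$.
\end{theorem}

The case $d=1$ is classical: invertibility is due to Koml\'os \cite{Komlos}, the order of $\sigma_1$ to Rudelson and Vershynin \cite{RV}, and the limit law to Tao and Vu \cite{TV}. For growing degree, linear independence of $(1-\eps)D$ samples was proved for $d=o(\sqrt{n/\log n})$ in \cite{ASW}, and for $d$ up to a small multiple of $n$ in \cite{BHSS}. Those arguments work over $\mathbb F_2$ and do not control singular values. Rudelson \cite{Rudelson} and Vershynin \cite{Vershynin} bounded singular values for tensors with independent factors, with the number of samples below the dimension. Luh's proof combines a first moment count over $\mathbb F_2$ with polynomial anti-concentration. The latter is now known in optimal form \cite{Grebennikov}, but it deteriorates with the degree.

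Our proof uses none of these tools. It rests on a general theorem about square matrices with independent rows.

\begin{theorem}[A criterion for the Gaussian hard edge]\label{thm:general}
Fix $c,\gamma\in(0,1)$. For each $D$ in a sequence tending to infinity, let $X$ be a random vector in $\R^D$ with $\E XX^\top=I$ and $|X|^2=D$, and let $X'$ be an independent copy. Suppose that
\begin{align}
\P\bigl(|\ip X{X'}|>D^{1-c}\bigr)&\le D^{-2-c},\label{eq:incoherence}\\
\Var(X^\top AX)&\le(1-\gamma)\,D\,\|A\|_F^2\qquad\text{for all symmetric }A.\label{eq:gap}
\end{align}
Then the $D\times D$ matrix whose rows are independent copies of $X$ has the Gaussian hard edge. In particular, it is invertible with high probability.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:gap} always holds with $\gamma=0$, because $(X^\top AX)^2\le D|AX|^2$. So the hypothesis is only that the trivial bound can be improved by a constant factor. It cannot be dropped. If $X$ is uniform on the union of the spheres of radius $\sqrt D$ in two orthogonal subspaces of dimension $D/2$, the other hypotheses hold and the matrix is singular with high probability. The probability bound in \eqref{eq:incoherence} cannot be relaxed to $O(D^{-2})$; see Corollary \ref{cor:six}.
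\end{remark}

Earlier results for rows with dependent entries assume much more. Least singular value bounds are known for log-concave rows \cite{AGLPT,FLM}, where small ball estimates are available. The local laws of Fan, Ma, Paquette and Wang \cite{FMPW} and of Ma and Misiakiewicz \cite{MM} assume that $X^\top AX$ fluctuates on the scale $\|A\|_F$, up to a factor $D^{o(1)}$. For Boolean tensors the variance can be of order $(d/n)D\|A\|_F^2$. That assumption therefore fails for all $d\ge2$, and in linear degree \eqref{eq:gap} is the true order.

\subsection{The spectral gap improves under elimination}
We expose the rows one at a time and project all possible future rows onto the orthogonal complement $E_k$ of the exposed ones, where $k=\dim E_k$ runs down from $D$. On the Gram matrix this is Cholesky elimination with random pivots (compare \cite{CETW}). The squared inner products of the projected vectors form an almost stochastic matrix $\pi$, and \eqref{eq:gap} says that $\pi$ initially has a spectral gap. The same gap governs the stability of frame scaling in work of Kwok, Lau and Ramachandran \cite{KLR}.

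The key observation is that in the time variable $\log(D/k)$, up to a small martingale, $\pi$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
\dot\pi=\pi^2-\pi.
\end{equation}
The eigenvalue $1$ is a fixed point, and every smaller eigenvalue decays exponentially. Errors in the norms and inner products are amplified at a rate controlled by the second eigenvalue, so their total amplification is bounded. The argument is in the spirit of the dynamical proofs of local laws \cite{SW}.

\subsection{From the flow to the last rows}
The flow is controlled down to $k=D^\alpha$ for any small fixed $\alpha$. There the projected rows satisfy our hypotheses again, and iteration takes us down to bounded $k$. At the same time, each projection contracts the harmonic moments of the row distribution. The last few rows are therefore asymptotically Gaussian on $E_k$, as they would be on a typical subspace \cite{DF}. Finally we use the idea of Tao and Vu \cite{TV} that the large singular values of the inverse can be read from a sample of its columns. To justify this with boundedly many columns, we prove that the column norms are uniformly integrable.

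\subsection{Other consequences}
Theorem \ref{thm:general} applies to simple tensors $u_1\otimes\cdots\otimes u_d$ with independent sign or spherical factors, with no restriction on $d$. For sign factors this includes the range $d=O(n)$ conjectured by Vershynin \cite{Vershynin}. It also shows that Koml\'os's theorem and Edelman's law hold when the entries within each row are only $6$-wise independent, whereas $5$-wise independence is not enough.

\subsection{Further work}
We do not obtain a rate in \eqref{eq:main}, and in particular we do not address the singularity rate conjectured in \cite{Luh}. Theorem \ref{thm:distinct} leaves open the degrees $d=(\frac12+o(1))n$, where the coherence is no longer polynomially small in $D$. We expect the Gaussian hard edge there too, after rescaling.

\subsection{Organization of the remainder}
Section \ref{sec:notation} collects notation and two standard inequalities. Section \ref{sec:reduction} reduces Theorem \ref{thm:general} to a statement about finite frames, which is proved in Sections \ref{sec:flow}--\ref{sec:inverse}. Theorems \ref{thm:main} and \ref{thm:distinct} are proved in Section \ref{sec:boolean}. Section \ref{sec:applications} contains the other applications.

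\section{Notation and concentration inequalities}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\lambda_2$ for the second largest eigenvalue. For matrices, $O(\cdot)$ refers to the operator norm. The symbol $\circ$ denotes the entrywise product, and powers of vectors are entrywise. We often use Schur's theorem: if $A\succeq0$ and $B\preceq B'$, then $A\circ B\preceq A\circ B'$. Constants may depend on all fixed parameters, and $D$ is assumed large.

For a random vector $X$ in a Euclidean space of dimension $k$, put
\[
\mathcal T=k^{-1}\,\E\,(X\otimes X)(X\otimes X)^\top .
\]
The nonzero eigenvalues of $\mathcal T$ are those of the integral operator with kernel $\ip xz^2/k$ with respect to the law of $X$. If $X$ is isotropic and $|X|^2=k$, then $\|\mathcal T\|=1$ and the identity matrix is a top eigenvector. In that case \eqref{eq:gap} is equivalent to $\lambda_2(\mathcal T)\le1-\gamma$.

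\begin{lemma}[Freedman's inequality \cite{Tropp}]\label{lem:freedman}
Let $Y_j$ be symmetric $m\times m$ martingale differences with $\|Y_j\|\le R$, whose conditional second moments have a sum of norm at most $V$. Then
\[
\P\Bigl(\max_l\Bigl\|\sum_{j\le l}Y_j\Bigr\|\ge t\Bigr)\le2m\exp\Bigl(-\frac{t^2}{2V+2Rt/3}\Bigr).
\]
\end{lemma}

The next lemma is the matrix Bernstein inequality. It holds without replacement by \cite{GN}.

\begin{lemma}\label{lem:sampling}
Let $v\in\R^m$ be random with $|v|^2\le R$ and $\|\E vv^\top\|\le2$. Let $v_1,\dots,v_l$ be independent copies of $v$ or, if $v$ is uniform on a finite family, a sample without replacement. For $0<t\le1$,
\[
\P\Bigl(\Bigl\|\frac1l\sum_iv_iv_i^\top-\E vv^\top\Bigr\|\ge t\Bigr)\le2m\,e^{-lt^2/5R}.
\]
\end{lemma}

\section{Reduction to sampling from a finite frame}\label{sec:reduction}

Members of a family of vectors are distinguished by their indices, even if they coincide as vectors.

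\begin{definition}
A family $\Omega$ of $N$ vectors in a Euclidean space of dimension $D$ is \emph{$(c,\gamma)$-admissible} if $D^{1+c}\le N\le D^{1/c}$ and
\begin{enumerate}
\item[(A1)] $\|N^{-1}\sum_{x\in\Omega}xx^\top-I\|\le D^{-c}$;
\item[(A2)] $|\ip xz/D-\one_{x=z}|\le D^{-c}$ for all $x,z\in\Omega$;
\item[(A3)] the $N\times N$ matrix $(\ip xz^2/ND)_{x,z\in\Omega}$ has $\lambda_2\le1-\gamma$.
\end{enumerate}
\end{definition}

Decreasing $c$ preserves admissibility, so we always take $c\le1/5$. The following theorem allows a few deterministic rows, which will absorb the exceptional samples in Section \ref{sec:boolean}.

\begin{theorem}\label{thm:frame}
Fix $c,\gamma>0$. Let $b_1,\dots,b_m\in\R^D$ be linearly independent, with $m=o(D)$, and suppose that their dual basis in their span satisfies $\sum_i|b_i^*|^2=o(1)$. Let $\Omega$ be a family of $N$ vectors in $\R^D$ with $N^{-1}\sum_{x\in\Omega}xx^\top\preceq(1+D^{-c})I$, whose orthogonal projection onto $\{b_1,\dots,b_m\}^\perp$ is $(c,\gamma)$-admissible. Let $M$ have as rows $b_1,\dots,b_m$ and $D-m$ members of $\Omega$ drawn uniformly without replacement. Then $M$ has the Gaussian hard edge.
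\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general} from Theorem \ref{thm:frame}]
Let $\Omega$ consist of $N=\lceil D^{1+c/3}\rceil$ independent copies of $X$. A union bound and \eqref{eq:incoherence} give (A2) with high probability. Lemma \ref{lem:sampling} with $t=D^{-c/8}$, applied to $X$ and to $X\otimes X/\sqrt D$, gives (A1) and (A3). So $\Omega$ is $(c/8,\gamma/2)$-admissible with high probability. A sample of $D$ members of $\Omega$ is a sample of $D$ independent copies of $X$, and we apply Theorem \ref{thm:frame} with $m=0$.
\end{proof}

In Sections \ref{sec:flow}--\ref{sec:last}, $\Omega$ is a $(c,\gamma)$-admissible family in dimension $D$. We order it uniformly at random and call its first $D$ members $y_D,y_{D-1},\dots,y_1$, in that order. At \emph{level} $k$ the vectors $y_j$ with $j>k$ have been exposed. Let $\mathcal F_k$ be the $\sigma$-field they generate, $E_k$ their orthogonal complement, $\Pi_k$ the projection onto $E_k$, and $\Omega_k$ the set of unexposed members. Put $N_k=|\Omega_k|=N-D+k$, and define $N\times N$ matrices
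\[
\rho_k(x,z)=\frac{\ip{\Pi_kx}z}{k},\qquad \pi_k(x,z)=\frac kN\,\rho_k(x,z)^2 .
\]
The rows and columns indexed by exposed members vanish.

We call $\Omega$ \emph{tight} if $N^{-1}\sum xx^\top=I$. By (A1), a linear map within $O(D^{-c})$ of the identity makes $\Omega$ tight. The quadratic form of $k\rho_k$ is the squared distance from a linear combination of $\Omega$ to the span of the exposed vectors. Hence this map changes each $\rho_k$, and therefore each $\pi_k$, by a factor $1+O(D^{-c})$ in the positive semidefinite order. We refer to this as \emph{whitening}. After whitening, (A2) holds with $O(D^{-c})$ on the right, and $\lambda_2(\pi_D)\le1-\gamma+o(1)$.

\section{The flow of the residual Gram matrix}\label{sec:flow}

Fix $0<a\le c/20$ and set
\[
\theta=D^{-a},\qquad k_*=\lceil\theta^{-4}\rceil,\qquad \eta_k=(2k/D)^{\gamma/4}+\theta^{1/2}.
\]
For every fixed $s>0$,
\begin{equation}\label{eq:summable}
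\sum_{k\le D}\eta_k^s/k=O(1).
\end{equation}
Let $\ee\in\R^\Omega$ be the unit vector with all coordinates equal to $N^{-1/2}$.

\begin{proposition}\label{prop:flow}
Suppose that $\Omega$ has been whitened. With probability $1-O(D^{-10})$, for all $k_*\le k\le D$,
\begin{equation}\label{eq:flow}
\max_{x,z\in\Omega_k}|\rho_k(x,z)-\one_{x=z}|\le\theta,\qquad\|\pi_k-\ee\ee^\top\|\le\eta_k .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$ when it is clear, and use a prime for level $k-1$. Write $\nu=k/N$ and $L=\log^2D$, and note that $\nu\le\theta^4$ and $1/k\le\theta^4$. Tightness gives
\[
\nu\rho^2=\rho,\qquad\sum_z\pi(x,z)=\rho(x,x),
\]
where $\rho^2$ is the matrix square. In particular $P=\nu\rho$ is an orthogonal projection. For $x\in\Omega_k$ let
\[
\phi(x)=\rho(x,x)-1,\qquad\omega(x)=\nu\sum_{z\ne x}\rho(x,z)^4,
\]
and put $\phi=0$ off $\Omega_k$. We will propagate the bounds
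\begin{equation}\label{eq:bootstrap}
|\rho(x,z)|\le\theta,\qquad|\phi(x)|\le\theta^{5/4},\qquad\omega(x)\le\theta^3\qquad(x\ne z\in\Omega_k).
\end{equation}
At level $D$ the three left sides are at most $\theta^2$, $\theta^2$ and $2\theta^4$. We stop all processes at level $k_*$, or at the first level where \eqref{eq:bootstrap} fails. Processes attached to particular members of $\Omega$ are frozen just before one of those members is exposed. Each application of Lemma \ref{lem:freedman} below fails with probability $D^{-K}$ for every fixed $K$, and there are $O(N^2)$ applications. When none fails, we show that \eqref{eq:bootstrap} holds at the stopping level, which must then be $k_*$.

\smallskip
\noindent\emph{One step.}
Assume \eqref{eq:bootstrap} at level $k$ and at all earlier levels. Then $\dim E_k=k$ and $\|\pi\|\le2$. Let $\E$ denote the conditional expectation over $y=y_k$, which is uniform in $\Omega_k$. With $\xi(x)=\rho(x,y)/\sqrt{\rho(y,y)}$, we have
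\begin{equation}\label{eq:update}
\rho'=\frac k{k-1}(\rho-\xi\xi^\top).
\end{equation}
By \eqref{eq:bootstrap},
\begin{equation}\label{eq:xi}
|\xi(x)|\le2\theta\ \ (x\ne y),\qquad\nu\sum_z\xi(z)^4\le C\theta^3,\qquad\E\bigl[\xi(x)^4\one_{y\ne x}\bigr]\le\frac{C\theta^3}k.
\end{equation}
Let $\beta(x)=N/(N_k\rho(x,x))$ on $\Omega_k$ and $\beta=1$ elsewhere, so that $\beta-1=-\phi+O(\theta^2)$. Then
\[
\E\,\xi\xi^\top=\frac1k(\rho+\Delta),\qquad\Delta=\nu\rho\diag(\beta-1)\rho .
\]
Since $|\beta-1|\le2\theta^{5/4}$ and $P$ is a projection,
\begin{equation}\label{eq:Delta}
\pm\Delta\preceq2\theta^{5/4}\rho,\qquad|\Delta(x,z)|\le C\theta^{5/4},\qquad\nu\sum_z\Delta(x,z)^2\le C\theta^{5/2}.
\end{equation}

\smallskip
\noindent\emph{Step 1: the entries.}
Fix $x,z$, possibly equal. The event $y\in\{x,z\}$ has probability $O(\theta^4/k)$. By \eqref{eq:update} and \eqref{eq:xi}, the increment $(\rho'-\rho)(x,z)\one_{y\notin\{x,z\}}$ is $O(\theta^2)$, has second moment $O(\theta^3/k)$, and has mean $-\Delta(x,z)/(k-1)+O(\theta^4/k)$. Lemma \ref{lem:freedman} gives, for $x,z\in\Omega_k$ and all levels $k$ up to and including the stopping level,
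\begin{equation}\label{eq:entries}
\rho_k(x,z)=\rho_D(x,z)-\sum_{j>k}\frac{\Delta_j(x,z)}{j-1}+O(\theta^{3/2}L).
\end{equation}
For $x\neq z$ this is $O(\theta^{5/4}\log D)$ by \eqref{eq:Delta}, which proves the first bound in \eqref{eq:bootstrap}.

\smallskip
\noindent\emph{Step 2: the spectral gap.}
Squaring \eqref{eq:update} entrywise gives
\[
\pi'=\frac k{k-1}(\pi-Y),\qquad Y=\nu\,(2\rho-\xi\xi^\top)\circ\xi\xi^\top .
\]
Since $\rho\succeq\xi\xi^\top$, Schur's theorem gives $0\preceq Y\preceq2\diag(\xi)P\diag(\xi)$. Separating the coordinate $y$,
\[
\|Y\|\le2\|P\diag(\xi^2)P\|\le8\theta^2+2\xi(y)^2P(y,y)\le C\theta^2 .
\]
Moreover,
\[
k\,\E Y=2\nu\rho\circ(\rho+\Delta)-\pi\diag\Bigl(\frac{\beta}{1+\phi}\Bigr)\pi=2\pi-\pi^2+O(\theta),
\]
where we used \eqref{eq:Delta} and Schur's theorem again. Therefore
\[
\E\pi'-\pi=\frac1k\bigl(\pi^2-\pi+O(\theta)\bigr),
\]
which is \eqref{eq:riccati}. Also $\E Y^2\preceq C\theta^2\,\E Y\preceq(C\theta^2/k)I$. By Lemma \ref{lem:freedman}, the martingale part $\mathcal M_k$ of $\pi_k$ has norm at most $\theta L$ at all levels.

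Let $Q=I-\ee\ee^\top$. The row sums of $\pi$ are $1+\phi$ on $\Omega_k$ and $0$ elsewhere, so $|\pi\ee-\ee|\le C\theta$. Hence $Z_k=Q(\pi_k-\mathcal M_k)Q$ satisfies $\|Z_k\|\le3$ and
\[
Z_{k-1}=Z_k+\frac1k\bigl(Z_k^2-Z_k+O(\theta L)\bigr).
\]
The map $t\mapsto t+(t^2-t)/k$ is increasing on $[-3,3]$. So the top eigenvalue $\ell_k\ge0$ of $Z_k$ obeys
\[
\ell_{k-1}\le\ell_k-\frac{\ell_k(1-\ell_k)}k+\frac{C\theta L}k.
\]
Restricting $\pi_D$ to the span of $\ee$ and a top eigenvector of $Z_D$ shows that $\lambda_2(\pi_D)\ge\min(1,\ell_D)-C\theta$. Thus $\ell_D\le1-\gamma/2$. As long as $\ell_k\le1-\gamma/4$ we have $\ell_{k-1}\le(1-\frac\gamma{4k})\ell_k+C\theta L/k$, and induction gives
\[
\ell_k\le\Bigl(1-\frac\gamma2\Bigr)\Bigl(\frac{k+1}{D+1}\Bigr)^{\gamma/4}+\frac{4C\theta L}\gamma .
\]
Since $Q\pi Q\succeq0$, it follows that $\|\pi_k-\ee\ee^\top\|\le\ell_k+O(\theta L)\le\eta_k$ at every level where \eqref{eq:bootstrap} has not yet failed.

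\smallskip
\noindent\emph{Step 3: the norms.}
We have $\Delta(x,x)=-(\pi\phi)(x)+O(\theta^2)$. Since $\tr\rho=N$, the average of $\phi$ is $(D-k)/N\le\theta^4$. So \eqref{eq:entries} gives
\[
|\phi_k(x)|\le C\theta^{3/2}L+\sum_{j>k}\frac2j\,\bigl|\bigl((\pi_j-\ee\ee^\top)\phi_j\bigr)(x)\bigr|.
\]
Choose a constant $p\ge2$ with $N^{1/p}\le\theta^{-1/8}$, and let $\|\cdot\|_p$ be the $L^p$ norm for the uniform probability measure on $\Omega$. The operator $\pi_j-\ee\ee^\top$ has norm at most $\eta_j$ on $L^2$ and at most $3$ on $L^\infty$. By the Riesz--Thorin theorem it has norm at most $3\eta_j^{2/p}$ on $L^p$. Thus
\[
\|\phi_k\|_p\le C\theta^{3/2}L+\sum_{j>k}\frac{6\eta_j^{2/p}}j\|\phi_j\|_p .
\]
Gronwall's inequality and \eqref{eq:summable} give $\|\phi_k\|_p\le C\theta^{3/2}L$. Hence $\|\phi_k\|_\infty\le C\theta^{11/8}L$, which proves the second bound in \eqref{eq:bootstrap}.

\smallskip
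\noindent\emph{Step 4: the fourth moments.}
Fix $x$ and let $f(z)=\rho(x,z)\one_{z\ne x}$. From $(s-t)^4\le s^4-4s^3t+8s^2t^2+3t^4$ we get, for $y\ne x$,
\begin{equation}\label{eq:omega}
\omega'(x)\le\Bigl(\frac k{k-1}\Bigr)^3\bigl(\omega(x)-4T_1+8T_2+3T_3\bigr),
\end{equation}
where
\[
T_1=\nu\,\xi(x)\ip{f^3}\xi,\qquad T_2=\nu\,\xi(x)^2\ip{f^2}{\xi^2},\qquad T_3=\nu\,\xi(x)^4\sum_z\xi(z)^4 .
\]
Set $T_i=0$ when $y=x$. By \eqref{eq:xi} and H\"older's inequality, $|T_1|\le C\theta^4$, $T_2\le C\theta^5$, $T_3\le C\theta^7$ and $\E T_3\le C\theta^6/k$. By \eqref{eq:Delta} and the Cauchy--Schwarz inequality,
\[
\nu\sum_z|f(z)|^3|\Delta(x,z)|\le\theta\cdot\theta^{3/2}\cdot C\theta^{5/4},
\qquad\text{so}\qquad
\E T_1=\frac{\omega(x)+O(\theta^{15/4})}k.
\]
Next, Step 2 and the bound $\nu|f|^2\le2$ give
\[
\E T_2\le\frac{C\nu}k\ip{f^2}{\pi f^2}\le\frac Ck\Bigl(\eta_k\,\omega(x)+\frac4k\Bigr).
\]
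Finally,
\[
\E T_1^2\le\frac{4\theta^2\nu^2}k\ip{f^3}{(\rho+\Delta)f^3}\le\frac{8\theta^2}k\,\nu\sum_zf(z)^6\le\frac{8\theta^7}k.
\]
Subtract $\omega(x)$ from the right side of \eqref{eq:omega}, and multiply by $\one_{y\neq x}$. The resulting random variable is $O(\theta^4)$, has second moment $O(\theta^7/k)$, and has mean at most $C(\eta_k\omega(x)+\theta^{15/4})/k$. Lemma \ref{lem:freedman} yields
\[
\omega_k(x)\le C\theta^{7/2}L+\sum_{j>k}\frac{C\eta_j}j\,\omega_j(x).
\]
By Gronwall's inequality and \eqref{eq:summable}, $\omega_k(x)\le C\theta^{7/2}L$. This proves the last bound in \eqref{eq:bootstrap} and completes the proof.
\end{proof}

\section{Iteration down to bounded dimension}\label{sec:pivots}

Proposition \ref{prop:flow} stops at a small power of $D$ because of the union bound over $\Omega$. We go further by shrinking $\Omega$. In this section $\Omega$ is not whitened. Let $\kappa=c/40$ and
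\[
\mathcal G_s=\bigl\{|\Pi_ky_k|^2\ge(1-k^{-\kappa})k\text{ for all }s<k\le D\bigr\}.
\]

\begin{proposition}\label{prop:pivots}
For all $1\le s\le D$ we have $\P(\mathcal G_s)\ge1-C/s$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:flow} with $a=c/20$ and undo the whitening. With probability $1-O(D^{-10})$ the first bound in \eqref{eq:flow} holds with $2\theta$ in place of $\theta$. This gives the required inequality for $k_*\le k\le D$. On the same event, the projections to $E_{k_*}$ of the members of $\Omega_{k_*}$ have second moment matrix $\Pi_{k_*}+O(D^{-c})$. Their operator $\mathcal T$ has norm at most $2$ and satisfies $\lambda_2(\mathcal T)=o(1)$.

Let $\Omega'$ consist of the projections of the next $k_*^3$ members in the random order. We claim that $\Omega'$ is $(\frac15,\frac12)$-admissible in $E_{k_*}$ with probability $1-O(k_*^{-10})$. Condition (A2) holds because $2\theta\le k_*^{-1/5}$. Conditions (A1) and (A3) follow from Lemma \ref{lem:sampling} with $R=2k_*$ and $t=k_*^{-1/2}$.

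Given $\mathcal F_{k_*}$ and the unordered family $\Omega'$, its order is uniform, and its first $k_*$ members are the projections of $y_{k_*},\dots,y_1$. So we may repeat the argument in dimension $D_1=k_*$ with $a=1/100$, then in dimension $D_2=\lceil D_1^{1/25}\rceil$, and so on while $D_j>s$. We may assume that $s$ exceeds a large constant. The total failure probability is then $O(\sum_{D_j>s}D_j^{-10})=O(1/s)$, where $D_0=D$.
\end{proof}

\section{The last rows are Gaussian}\label{sec:last}

Let $G_s=(\ip{\Pi_sy_i}{y_j})_{i,j\le s}$ be the Gram matrix of the last $s$ rows modulo the others.

\begin{proposition}\label{prop:last}
The vectors $y_1,\dots,y_D$ are linearly independent with high probability. For each fixed $s$, the matrix $G_s$ converges in law to $WW^\top$, where $W$ is an $s\times s$ matrix of independent standard Gaussians.
\end{proposition}

Whitening affects neither conclusion, so we assume that $\Omega$ is tight. The main step is to show that every one-dimensional marginal on $E_{k_*}$ is nearly Gaussian.

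\begin{lemma}\label{lem:moments}
Fix $p_0\geq 3$ and take $a=c/(8p_0)$. With high probability, for all $p\le p_0$ and uniformly over unit vectors $v\in E_{k_*}$,
\[
\frac1N\sum_{x\in\Omega}\ip vx^p=\E g^p+o(1),\qquad g\sim N(0,1).
\]
\end{lemma}

\begin{proof}
Fix $1\le p\le p_0$ and let $S=N^{-1}\sum_xx^{\otimes p}$. By (A2),
\[
|S|^2=N^{-2}\sum_{x,z}\ip xz^p\le CD^{p-c}.
\]
Let $H_k$ be the orthogonal projection of $S$ onto the traceless symmetric $p$-tensors over $E_k$. These spaces decrease as rows are exposed. Suppose that \eqref{eq:flow} holds at level $k$ and all earlier levels, and put $u=\Pi_ky_k/|\Pi_ky_k|$. Bonferroni's inequality for commuting projections gives
\[
|H_{k-1}|^2\le|(I-uu^\top)^{\otimes p}H_k|^2\le|H_k|^2-p\,|H_k(u)|^2+\binom p2|H_k(u,u)|^2,
\]
where the arguments denote contraction. Tightness and \eqref{eq:flow} give $\E uu^\top\succeq(1-\theta)\Pi_k/k$, so $\E|H_k(u)|^2\ge(1-\theta)|H_k|^2/k$.

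For the last term, let $A$ be a traceless symmetric matrix on $E_k$ and put $h(x)=x^\top Ax$. Then $h\perp\ee$ by tightness, and
\[
|h|^2=\Bigl\langle A,\sum_xh(x)(\Pi_kx)^{\otimes2}\Bigr\rangle\le\|A\|_F\sqrt{kN\ip h{\pi_kh}}\le\|A\|_F\sqrt{kN\eta_k}\,|h|.
\]
Therefore $\E(u^\top Au)^2\le C|h|^2/(Nk^2)\le C\eta_k\|A\|_F^2/k$. Summing over the two-dimensional slices of $H_k$ gives $\E|H_k(u,u)|^2\le C\eta_k|H_k|^2/k$. Altogether,
\[
\E\bigl[|H_{k-1}|^2\mid\mathcal F_k\bigr]\le\Bigl(1-\frac pk+\frac{C\eta_k}k\Bigr)|H_k|^2 .
\]
By \eqref{eq:summable}, the expectation of $|H_{k_*}|^2$ restricted to the event of Proposition \ref{prop:flow} is at most $C(k_*/D)^p|S|^2\le CD^{-c/2}$. So $|H_{k_*}|=o(1)$ with high probability.

Now let $k=k_*$ and let $v\in E_k$ be a unit vector. The traceless part of $v^{\otimes p}$ has norm at most $1$. Its inner product with $x^{\otimes p}$ is the zonal harmonic
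\[
\sum_{j\le p/2}\frac{(-1)^jp!}{2^jj!\,(p-2j)!}\cdot\frac{|\Pi_kx|^{2j}}{\prod_{i=1}^j(k+2p-2-2i)}\,\ip vx^{p-2j}.
\]
The average of this expression over $\Omega$ is therefore at most $|H_k|=o(1)$ in absolute value. For $x\in\Omega_k$ the second fraction is $1+o(1)$ by \eqref{eq:flow}, and replacing it by $1$ gives the $p$-th Hermite polynomial of $\ip vx$. The exposed members form an $o(1)$ fraction of $\Omega$ and have $\Pi_kx=0$. Induction on $p$ now shows that the moments of $\ip vx$ are bounded and that its Hermite moments are $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:last}]
Fix $s$. Since $\dim E_s\ge s$, we can choose orthonormal $v_1,\dots,v_s\in E_s$ measurably with respect to $\mathcal F_s$. For any fixed $a$ we have $E_s\subset E_{k_*}$ when $D$ is large. By Lemma \ref{lem:moments} and polarization, every mixed moment of $(\ip{v_l}x)_{l\le s}$, for $x$ uniform in $\Omega_s$, converges in probability to the corresponding moment of $N(0,I_s)$. Given $\mathcal F_s$, the last $s$ rows are a sample without replacement from $\Omega_s$. By the method of moments, $W_s=(\ip{v_l}{y_i})_{i,l\le s}$ converges in law to $W$.

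On $\mathcal G_s$ we have $\dim E_s=s$. In that case $G_s=W_sW_s^\top$, and the $D$ rows are independent exactly when $W_s$ is invertible. So the probability of a linear dependence is at most $C/s+o(1)$. Since $s$ is arbitrary, this probability tends to zero. Thus $\dim E_s=s$ with high probability for each fixed $s$, and the result follows.
\end{proof}

\section{From the last rows to the singular values}\label{sec:inverse}

We now prove Theorem \ref{thm:frame}. Put $D'=D-m$. Label the deterministic rows $y_D,\dots,y_{D'+1}$ and the random rows $y_{D'},\dots,y_1$. Propositions \ref{prop:pivots} and \ref{prop:last} apply in dimension $D'$, and $\mathcal G_s$ now refers to $s<k\le D'$. In particular $M$ is invertible with high probability.

Let $(w_i^{(k)})_{i>k}$ be the dual basis of $(y_i)_{i>k}$ in their span. Then $w_i=w_i^{(0)}$ are the columns of $M^{-1}$. Quantities that are undefined because of a linear dependence are set to zero. We have $w_k^{(k-1)}=\Pi_ky_k/|\Pi_ky_k|^2$ and, for $i>k$,
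\begin{equation}\label{eq:dual}
|w_i^{(k-1)}|^2=|w_i^{(k)}|^2+\frac{\ip{w_i^{(k)}}{y_k}^2}{|\Pi_ky_k|^2}.
\end{equation}
For every $\mathcal F_k$-measurable $w\in\R^D$ and $k\le D'$, the hypothesis on $\Omega$ gives
\begin{equation}\label{eq:upper}
\E\bigl[\ip w{y_k}^2\mid\mathcal F_k\bigr]\le(1+CD^{-c})|w|^2 .
\end{equation}

\begin{lemma}[Uniform integrability]\label{lem:ui}
For every $\eps>0$ there is $\zeta>0$ such that, for large $D$ and with probability at least $1-\eps$, every set $J$ of at most $\zeta D$ indices satisfies $\sum_{i\in J}|w_i|^2\le\eps D$.
\end{lemma}

\begin{proof}
The idea is that the typical columns already account for almost all of the expected Frobenius norm. Let $F_k=1+\sum_{i>k}|w_i^{(k)}|^2$, so that $F_{D'}=1+o(1)$. By \eqref{eq:dual} and \eqref{eq:upper}, for $2\le k\le D'$,
\begin{equation}\label{eq:F}
\E\bigl[F_{k-1}\one_{\mathcal G_{k-1}}\mid\mathcal F_k\bigr]\le\Bigl(1+\frac1k+\frac C{k^{1+\kappa}}\Bigr)F_k\one_{\mathcal G_k}.
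\end{equation}
Hence $\E F_s\one_{\mathcal G_s}\le(1+Cs^{-\kappa}+o(1))D/s$ for fixed $s$.

Let $\mu_i=\min(|w_i^{(s)}|^2,1/s)$ for $s<i\le D'$, and $\mu_i=0$ for $i>D'$. The random rows are exchangeable. So for $s<i\le D'$ the variable $|w_i^{(s)}|^2$ has the law of $|w_{s+1}^{(s)}|^2$, which converges to $1/\chi^2_{s+1}$ by Proposition \ref{prop:last}. Together with Proposition \ref{prop:pivots}, this gives $\E\mu_i\one_{\mathcal G_s}\ge(1-\eps_s-o(1))/s$. Here and below $\eps_s$ denotes a quantity tending to $0$ as $s\to\infty$. Subtracting,
\begin{equation}\label{eq:excess}
\E\Bigl[\one_{\mathcal G_s}\sum_{i>s}\bigl(|w_i^{(s)}|^2-\mu_i\bigr)\Bigr]\le(\eps_s+o(1))\frac Ds .
\end{equation}

By Propositions \ref{prop:pivots} and \ref{prop:last} we can choose $s_0$, and then $\delta>0$, so that
\[
\mathcal D=\mathcal G_{s_0}\cap\{|\Pi_ky_k|^2\ge\delta\text{ for all }k\le s_0\}
\]
has probability at least $1-\eps/4$ for large $D$. For $i>s\ge s_0$ let $g_i=|w_i|^2/|w_i^{(s)}|^2$. Inequality \eqref{eq:F} also holds with $|w_i^{(k)}|^2$ in place of $F_k$, and each of the last $s_0$ steps costs a factor of at most $1+2/\delta$. Thus $\E[g_i\one_{\mathcal D}\mid\mathcal F_s]\le C(s_0,\delta)\,s\,\one_{\mathcal G_s}$. By \eqref{eq:excess},
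\[
R_s=\frac1D\sum_{i>s}g_i\bigl(|w_i^{(s)}|^2-\mu_i\bigr)\quad\text{satisfies}\quad\E R_s\one_{\mathcal D}\le C(s_0,\delta)(\eps_s+o(1)).
\]
Fix $s$ so large that $R_s\le\eps/2$ with probability at least $1-\eps/2$ for large $D$.

The columns $w_1,\dots,w_s$ lie in $E_s$ and have Gram matrix $G_s^{-1}$. Also $w_i=w_i^{(s)}-\sum_{j\le s}\ip{w_i^{(s)}}{y_j}w_j$ for $i>s$. Therefore
\[
g_i\le1+\|G_s^{-1}\|\,h_i,\qquad h_i=\sum_{j\le s}\ip{w_i^{(s)}}{y_j}^2\big/|w_i^{(s)}|^2 .
\]
For $s<i\le D'$ the $h_i$ have a common law. It has mean at most $s+o(1)$ by \eqref{eq:upper}, and it converges to $\chi_s^2$ by Proposition \ref{prop:last} applied to $G_{s+1}$. Since $\E\chi_s^2=s$, it follows that $\limsup\E(h_i-K)_+\le\E(\chi_s^2-K)_+$ for every $K$. For every $J$ with $|J|\le\zeta D$, the bound $|w_i|^2\le g_i(|w_i^{(s)}|^2-\mu_i)+g_i\mu_i$ gives
\[
\frac1D\sum_{i\in J}|w_i|^2\le\frac{\tr G_s^{-1}}D+R_s+\zeta+\|G_s^{-1}\|\Bigl(K\zeta+\frac1D\sum_{s<i\le D'}(h_i-K)_+\Bigr).
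\]
The matrices $G_s^{-1}$ are tight. We finish by taking $K$ large and then $\zeta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Let
\[
\Sigma=\frac1D\sum_{i\le D}w_iw_i^\top,\qquad\Sigma_t=\frac1t\sum_{i\le t}w_iw_i^\top .
\]
The eigenvalues of $\Sigma$ are $(D\sigma_j(M)^2)^{-1}$. The nonzero eigenvalues of $\Sigma_t$ are those of $G_t^{-1}/t$, and by Proposition \ref{prop:last} they converge in law to $(t\sigma_j(W)^2)^{-1}$ for a $t\times t$ Gaussian matrix $W$. By Weyl's inequality it suffices to show that, for every $\eps>0$,
\begin{equation}\label{eq:approx}
\lim_{t\to\infty}\limsup_{D\to\infty}\P(\|\Sigma-\Sigma_t\|>\eps)=0 .
\end{equation}

Call $i$ \emph{heavy} if $i>D'$ or $|w_i|>R$, and \emph{light} otherwise. For $i\le D'$, the variable $|w_i|$ has the law of $|w_1|=1/|\Pi_1y_1|$, which is tight. So the proportion of heavy indices tends to zero in probability as $D\to\infty$ and then $R\to\infty$. By Lemma \ref{lem:ui}, so does the trace of the heavy part of $\Sigma$.

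Condition on the unordered set of rows. Then $w_1,\dots,w_t$ is a uniform sample without replacement from $\{w_i:i\le D'\}$. The heavy part of $\Sigma_t$ has expected trace at most $D/D'$ times the trace of the heavy part of $\Sigma$. The light part of $\Sigma_t$ has mean $D/D'$ times the light part of $\Sigma$, and mean squared Frobenius deviation at most $R^4/t$. Since $D/D'\to1$, choosing $R$ large and then $t$ large proves \eqref{eq:approx}.
\end{proof}

\section{Boolean tensor powers}\label{sec:boolean}

Put $r=n-1$. For $z\in\{\pm1\}^r$ let $\chi_S(z)=\prod_{i\in S}z_i$, and
\[
\Psi(z)=(\chi_S(z))_{|S|\le d},\qquad K(z)=\sum_{|S|\le d}\chi_S(z).
\]
As in \cite[Lemma 5.1]{Luh}, the substitution $z_i=x_ix_n$ turns the list of distinct coordinates of $x^{\otimes d}$ into $x_n^d\Psi(z)$. Signs of rows do not affect singular values, so we take the rows to be $\Psi(z)$ for uniform $z\in\{\pm1\}^r$. This vector is isotropic, has squared norm $D$, and satisfies $\ip{\Psi(z)}{\Psi(z')}=K(zz')$, with coordinatewise multiplication. After adjusting $\eps$, we assume that $1\le d\le(\frac12-\eps)r$.

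\subsection{Three estimates for the kernel}

\begin{lemma}\label{lem:gap}
For $X=\Psi(z)$ we have $\lambda_2(\mathcal T)\le2d/r$.
\end{lemma}

\begin{proof}
The eigenvalues of convolution by $K^2/D$ are $|\mathcal B_T|/D$ for $T\subset[r]$, where $\mathcal B_T=\{S:|S|\le d,\ |S\triangle T|\le d\}$. Let $i\in T$. The involution $S\mapsto S\triangle T$ preserves $\mathcal B_T$, so exactly half of its members contain $i$. At most $Dd/r$ of the sets of size at most $d$ contain $i$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\alpha=d/r$. If $z$ has $w$ negative coordinates, then
\[
|K(z)|\le(r+1)^2\bigl(1-2\alpha(1-\alpha)\bigr)^{\min(w,r-w)}D .
\]
\end{lemma}

\begin{proof}
The degree $j$ part of $K(z)$ is the coefficient of $\tau^j$ in $(1-\tau)^w(1+\tau)^{r-w}$. On the circle $|\tau|=t=\alpha/(1-\alpha)\le1$, this polynomial has modulus at most
\[
(1+t)^r\Bigl(\frac{1+t^2}{(1+t)^2}\Bigr)^{\min(w,r-w)}.
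\]
The fraction equals $1-2\alpha(1-\alpha)$. Apply Cauchy's estimate, use $t^{-j}(1+t)^r\le t^{-d}(1+t)^r\le(r+1)\binom rd$, and sum over $j\le d$.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $C_0$ and $\alpha_0>0$, and let $d\ge\alpha_0r$. There is $c_0>0$ such that, for large $r$ and any distinct $z_1,\dots,z_l$ with $l\le C_0$, the Gram matrix of the $\Psi(z_i)$ is at least $c_0DI$.
\end{lemma}

\begin{proof}
Choose a set $J$ of at most $C_0^2$ coordinates on which the points have distinct restrictions. For each $S'\subset[r]\setminus J$ with $|S'|=d-|J|$, orthogonality of the characters on $J$ gives
\[
\sum_{S\subset J}\Bigl(\sum_ia_i\chi_{S\cup S'}(z_i)\Bigr)^2=2^{|J|}\sum_ia_i^2 .
\]
There are $\binom{r-|J|}{d-|J|}\ge(\alpha_0/2)^{|J|}\binom rd$ choices of $S'$, and $D=O_\eps(\binom rd)$.
\end{proof}

\subsection{Small degrees}
Let $\alpha_0=15^{-8}$ and suppose that $d\le\alpha_0r$. Hypercontractivity \cite[Theorem 9.21]{OD} and the bound $D\ge(r/d)^d$ give $\E K^{16}\le15^{8d}D^8\le D^9$. Hence $\P(|K|>D^{3/4})\le D^{-3}$. By this and Lemma \ref{lem:gap}, Theorem \ref{thm:general} applies. The independent samples are distinct with high probability, so Theorem \ref{thm:distinct} holds in this range.

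\subsection{Linear degrees}
Suppose now that $\alpha_0r\le d\le(\frac12-\eps)r$. Then $D$ and $2^r/D$ are both exponentially large in $r$. The sample may contain pairs of nearby points, whose rows are strongly correlated. We will treat these as the deterministic rows of Theorem \ref{thm:frame}.

Call $z$ and $z'$ \emph{close} if $z$ is within Hamming distance $\delta r$ of $z'$ or $-z'$. Let $q$ be the fraction of the cube close to a given point. Choose constants $\delta,c_1>0$ so small that $qD\le D^{-3c_1}$. By Lemma \ref{lem:kernel} there is a constant $0<c_2\le c_1/2$ such that, with $\vartheta=D^{-c_2}$,
\[
|K(zz')|\le\vartheta D\qquad\text{whenever $z$ and $z'$ are not close.}
\]
Let $z_1,\dots,z_N$ be a uniform sequence of $N=\lceil D^{1+c_1/2}\rceil$ distinct points. The rows of our matrix correspond to an independent uniform subset $\mathcal I\subset[N]$ of size $D$. By Lemmas \ref{lem:sampling} and \ref{lem:gap}, with high probability the family of all $\Psi(z_i)$ satisfies (A1) with exponent $c_1/6$ and (A3) with $\gamma=\eps$.

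Join $i$ and $j$ if $z_i$ and $z_j$ are close. We have $Nq\le2D^{-5c_1/2}$. The expected number of subtrees on $l$ vertices is $O_l(N(Nq)^{l-1})$. So with high probability all components have size at most a constant $C_0$, and at most $D^{1-c_1}$ indices are not isolated.

Condition on such a partition into components, on the products $z_iz_j$ within each component, and on $\mathcal I$. Each component is then determined by a translation. The translations are uniform subject to no two components containing close points. Given all the other components, this forbids a fraction at most $C_0Nq\le\frac12$ of the translations. Consequently:
\begin{equation}\label{eq:density}
\parbox{0.82\textwidth}{given any collection of other components, each point of a component has density at most $2$ with respect to the uniform measure.}
\end{equation}
Exposing the nontrivial components one at a time, \eqref{eq:density} and Lemma \ref{lem:freedman} show that, with high probability,
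\begin{equation}\label{eq:exceptional}
\Bigl\|\sum_{i\text{ not isolated}}\Psi(z_i)\Psi(z_i)^\top\Bigr\|\le r^2D .
\end{equation}

Let $B_1,\dots,B_l$ be the nonempty intersections of $\mathcal I$ with the nontrivial components. Let $P_j$ be the projection onto the span of the rows indexed by $B_1\cup\dots\cup B_j$.

\begin{lemma}\label{lem:projection}
With conditional probability $1-e^{-\Omega(r^2)}$ the following holds for all $j\le l$. If $z\in\{\pm1\}^r$ is not close to any point indexed by $B_1\cup\dots\cup B_j$, then $|P_j\Psi(z)|^2\le\vartheta D$.
\end{lemma}

\begin{proof}
Suppose that the statement holds for $j-1$. It applies to the points of $B_j$. By Lemma \ref{lem:local}, the vectors $(I-P_{j-1})\Psi(z_i)$, $i\in B_j$, have Gram matrix at least $(c_0-C_0\vartheta)DI\succeq\frac12c_0DI$. Hence
\[
|P_j\Psi(z)|^2-|P_{j-1}\Psi(z)|^2\le\frac2{c_0D}\sum_{i\in B_j}\ip{(I-P_{j-1})\Psi(z)}{\Psi(z_i)}^2 .
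\]
By \eqref{eq:density} and isotropy, the right side has conditional mean $O(1)$. If $z$ is not close to any point of $B_1\cup\dots\cup B_j$, each inner product is at most $2\vartheta D$ in absolute value, so the right side is $O(\vartheta^2D)$.

Fix $z$, and replace the right side by zero once the statement has failed or $z$ is close to a point of $B_1\cup\dots\cup B_j$. The resulting nonnegative variables are $O(\vartheta^2D)$, and their conditional means sum to $O(l)=O(\vartheta^2D)$. By Lemma \ref{lem:freedman} their sum is $O(r^2\vartheta^2D)$, and hence at most $\vartheta D$, except with probability $e^{-\Omega(r^2)}$. A union bound over $z$ completes the induction.
\end{proof}

Let $b_1,\dots,b_m$ be the rows indexed by $B_1\cup\dots\cup B_l$, so that $m\le D^{1-c_1}$. Apply Lemma \ref{lem:projection} to the full list of blocks, and to each of the $l$ lists with one block omitted. By Lemma \ref{lem:local}, with high probability each $b_i$ has squared distance at least $c_0D/2$ from the span of the others. Thus
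\[
\sum_i|b_i^*|^2\le\frac{2m}{c_0D}=o(1).
\]

Let $\Omega$ be the family of the $\Psi(z_i)$ with $i$ isolated. By \eqref{eq:exceptional}, its second moment matrix is still within a negative power of $D$ of the identity. So its projection onto $\{b_1,\dots,b_m\}^\perp$ satisfies (A1). By Lemma \ref{lem:projection}, this projection changes each inner product by at most $\vartheta D$, which gives (A2). Deleting vectors and projecting cannot increase the eigenvalues of the matrix of squared inner products, by interlacing and Schur's theorem. This gives (A3).

So, with high probability, the hypotheses of Theorem \ref{thm:frame} hold for some constants $c,\gamma>0$. Given all the $z_i$ and the non-isolated part of $\mathcal I$, the other $D-m$ rows are a uniform sample without replacement from $\Omega$. Theorem \ref{thm:frame} proves Theorem \ref{thm:distinct} for $d\le(\frac12-\eps)r$.

\subsection{Completing the proofs of Theorems \ref{thm:main} and \ref{thm:distinct}}
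With distinct points, our matrix is a square block of the Hadamard matrix $(\chi_S(z))$ of order $2^r$. Complementary square blocks of an orthogonal matrix have the same singular values below $1$. Here the complementary block has a uniform set of $2^r-D$ rows, and its columns are the sets with $|S|>d$. Multiplying its rows by $\chi_{[r]}(z)$ turns it into the matrix of degree $r-d-1$. This proves the second part of Theorem \ref{thm:distinct}.

For Theorem \ref{thm:main}, it suffices to consider an arbitrary sequence $d=d(n)$. If two points $z$ coincide, then $\sigma_1=0$. The probability that they are all distinct is
\[
\prod_{i<D}(1-i2^{-r})=\exp(-D^2/2^n)+o(1).
\]
For $d>0.4n$ this is $o(1)$, and so are both sides of \eqref{eq:main}. For $d\le0.4n$ we condition on distinctness and apply Theorem \ref{thm:distinct}. The convergence is uniform in $t$ because Edelman's law is continuous. \qed

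\medskip
For the remark on the condition number in the introduction, note that $\|M_{n,d}\|\ge\sqrt D$, and that $\|M_{n,d}\|=O(\sqrt{D\log D})$ with high probability by Lemma \ref{lem:freedman}.

\section{Applications}\label{sec:applications}

\subsection{Simple tensors of arbitrary order}

\begin{corollary}\label{cor:simple}
Let $u_1,\dots,u_d$ be independent. Suppose that each $u_i$ is uniform either on the sphere of radius $\sqrt{n_i}$ in $\R^{n_i}$ with $n_i\ge2$, or on $\{\pm1\}^{n_i}$ with $n_i\ge7$. If $D=n_1\cdots n_d\to\infty$, then $D$ independent copies of $X=u_1\otimes\cdots\otimes u_d$ form a matrix with the Gaussian hard edge.
\end{corollary}

\begin{proof}
The operator $\mathcal T$ of $X$ is the tensor product of those of the factors. In dimension $n$ their second eigenvalues are $2/(n+2)$ for the sphere and $2/n$ for the cube. So \eqref{eq:gap} holds with $\gamma=\frac12$.

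For one factor and an independent copy, let $m_p(n)=\E(\ip u{u'}/n)^{2p}$. For $p\ge4$ this is at most $105n^{-4}$. As $p\to\infty$ it decreases to $0$ for the sphere and to $2^{1-n}$ for the cube, and $2^{1-n}<n^{-2.1}$ for $n\ge7$. So there is an absolute constant $p$ with $m_p(n)\le n^{-2.1}$ in all our cases. Markov's inequality gives $\P(|\ip X{X'}|>D^{1-c})\le D^{2pc-2.1}$, and \eqref{eq:incoherence} holds for small $c$.
\end{proof}

The bound $n_i\ge7$ is sharp. For sign factors of a common dimension $2\le n\le6$ we have $2^{n-1}<n^2$, so two of the $n^d$ samples agree up to sign with high probability as $d\to\infty$.

\begin{remark}
Under the hypotheses of Theorem \ref{thm:general}, take $l\le(1-\eps)D$ copies of $X$ for a fixed $\eps>0$. By Proposition \ref{prop:flow}, exchangeability and a union bound, with high probability each has squared distance at least $\eps D/2$ from the span of the others. Their dual basis then has squared Frobenius norm at most $2/\eps$, so
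\[
\Bigl|\sum_ia_iX_i\Bigr|\ge\sqrt{\eps/2}\,|a|\qquad\text{for all }a\in\R^l.
\]
Vershynin \cite{Vershynin} proved a bound of this form for subgaussian simple tensors of order $d=o(\sqrt{n/\log n})$, and conjectured it for $d=O(n)$. For sign factors with $n\ge7$ it holds in every order.
\end{remark}

\subsection{Rows with limited independence}
For sign matrices with independent rows, $4$-wise independence within each row suffices for the Marchenko--Pastur law; see \cite{XX} for the case of linear codes. We can now identify the amount of independence needed for invertibility.

\begin{corollary}\label{cor:six}
Let the rows of a $D\times D$ sign matrix be independent copies of a vector with unbiased, $6$-wise independent coordinates. Then the matrix has the Gaussian hard edge, and in particular is invertible with high probability. Both conclusions can fail for $5$-wise independent coordinates.
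\end{corollary}

\begin{proof}
Moments of order at most six agree with those of independent signs. Hence $\Var(X^\top AX)\le2\|A\|_F^2$ and $\E\ip X{X'}^6\le15D^3$. Markov's inequality gives \eqref{eq:incoherence} with $c=1/8$, and Theorem \ref{thm:general} applies.

For $D=2^j$, the dual of the extended double-error-correcting BCH code has $2D^2$ words, has dual distance $6$, and is closed under complementation \cite{MS}. A uniform codeword, written in signs, is $5$-wise independent and takes $D^2$ values up to sign. Among $D$ samples, two agree up to sign with probability tending to $1-e^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} E.~Abbe, A.~Shpilka and A.~Wigderson. Reed--Muller codes for random erasures and errors. \emph{IEEE Trans. Inform. Theory}, 61:5229--5252, 2015.

\bibitem{AGLPT} R.~Adamczak, O.~Gu\'edon, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Condition number of a square matrix with i.i.d. columns drawn from a convex body. \emph{Proc. Amer. Math. Soc.}, 140:987--998, 2012.

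\bibitem{BV} P.~Baldi and R.~Vershynin. Boolean polynomial threshold functions and random tensors. arXiv:1803.10868v1, 2018.

\bibitem{BHSS} S.~Bhandari, P.~Harsha, R.~Saptharishi and S.~Srinivasan. Vanishing spaces of random sets and applications to Reed--Muller codes. In \emph{37th Computational Complexity Conference}, 2022.

\bibitem{CETW} Y.~Chen, E.~N. Epperly, J.~A. Tropp and R.~J. Webber. Randomly pivoted Cholesky: practical approximation of a kernel matrix with few entry evaluations. \emph{Comm. Pure Appl. Math.}, 78:995--1041, 2025.

\bibitem{DF} P.~Diaconis and D.~Freedman. Asymptotics of graphical projection pursuit. \emph{Ann. Statist.}, 12:793--815, 1984.

\bibitem{Edelman} A.~Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.}, 9:543--560, 1988.

\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960, 2026.

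\bibitem{FLM} M.~Fernandez, G.~V. Livshyts and S.~Mui. On the smallest singular value of log-concave random matrices. arXiv:2508.17745, 2025.

\bibitem{Grebennikov} A.~Grebennikov. Optimal bound for the polynomial Littlewood--Offord problem. arXiv:2610.08708, 2026.

\bibitem{GN} D.~Gross and V.~Nesme. Note on sampling without replacing from a finite collection of matrices. arXiv:1001.2738, 2010.

\bibitem{Komlos} J.~Koml\'os. On the determinant of $(0,1)$ matrices. \emph{Studia Sci. Math. Hungar.}, 2:7--21, 1967.

\bibitem{KLR} T.~C. Kwok, L.~C. Lau and A.~Ramachandran. Spectral analysis of matrix scaling and operator scaling. \emph{SIAM J. Comput.}, 50:1034--1102, 2021.

\bibitem{Luh} K.~Luh. Linear independence of random Boolean tensor powers at the dimension threshold. arXiv:2609.23858, 2026.

\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440, 2026.

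\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{RR} J.~A. Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.}, 288:887--906, 2009.

\bibitem{Rudelson} M.~Rudelson. Row products of random matrices. \emph{Adv. Math.}, 231:3199--3231, 2012.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{SW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.}, 24, 2019.

\bibitem{TV} T.~Tao and V.~Vu. Random matrices: the distribution of the smallest singular values. \emph{Geom. Funct. Anal.}, 20:260--297, 2010.

\bibitem{Tropp} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16:262--270, 2011.

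\bibitem{Vershynin} R.~Vershynin. Concentration inequalities for random tensors. \emph{Bernoulli}, 26:3139--3162, 2020.

\bibitem{XX} J.~Xia and M.~Xiong. On a question of Babadi and Tarokh. \emph{IEEE Trans. Inform. Theory}, 60:7355--7367, 2014.

\end{thebibliography}

\end{document}
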